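\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{lemma}{Lemma}[section]
 \newtheorem{proposition}{Proposition}[section]

\theoremstyle{definition}
 \newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Pol}{\mathcal{P}}

\title{Optimal Andr\'e--Oort type bounds for $\mathbb{P}^1(\C) \times \Gm(\C)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give explicit bounds for the discriminants, the orders and the number of the maximal special subvarieties of any subvariety of $\mathbb{P}^1(\C) \times \Gm(\C)^n$.
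The bound for their number depends only on the degrees of the equations, and it is optimal up to a factor depending on $n$.
With the help of recent zero-free regions for Dirichlet $L$-functions, we also determine the largest possible discriminant, up to $o(1)$ in the exponent, in the whole range of the parameters.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:Intro}

A theorem of Andr\'e--Oort type asserts that a variety contains only finitely many maximal special subvarieties.
Pila \cite{Pila} proved this for subvarieties of products of modular curves and multiplicative groups.
His bounds do not depend on the height of the equations, and by Scanlon's automatic uniformity \cite{Scanlon} the number of maximal special subvarieties is bounded in terms of the degrees alone.
Those proofs are not effective.

For curves in a product of two modular curves, effective bounds were found by K\"uhne \cite{Kuehne} and by Bilu, Masser and Zannier \cite{BMZ}.
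Paulin \cite{Paulin, Paulin2} treated curves $F(X,Y)=0$ in $\mathbb{P}^1(\C) \times \Gm(\C)$ without horizontal or vertical components.
Suppose that $F$ has degrees $\delta_0$ in $X$ and $\delta_1$ in $Y$, and coefficients in a number field of degree $d$.
Let $(\alpha,\lambda)$ lie on the curve, where $\alpha$ is a singular modulus of discriminant $\Delta$ and $\lambda$ is a root of unity of order $N$.
The main theorem of \cite{Paulin} gives $N < a^{1+2/\log\log a}$ and
\begin{equation} \label{eq:Paulin}
|\Delta| < a^{2+\frac{5}{\log\log a}} \bigl(d\,h(F) + (d-1)(\delta_0+\delta_1)\log 2 + 1\bigr)^2,
\end{equation}
where $a = \max(8, d\delta_1)$.
Recently Fowler \cite{Fowler} obtained explicit bounds independent of the height for linear relations between roots of unity and $m$-th powers of several singular moduli.
His bounds are doubly exponential in powers of $m$ and $d!$.

We replace \eqref{eq:Paulin} by
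\[
|\Delta| \le \min\bigl(d^2\delta_0^2,\ d^2\eta^2,\ e^{\eta/3}\bigr)^{1+o(1)},
\]
where $\eta$ is a height of $F$ lying between $h(F)$ and $h(F)+\log(\delta_1+1)$.
We show that this is the true size of the largest discriminant for all $d$, $\delta_0$ and $\eta$.
We also show that the curve has at most $62\delta_0\delta_1$ special points, even if its coefficients are arbitrary complex numbers.
Both results extend to all subvarieties of $\mathbb{P}^1(\C) \times \Gm(\C)^n$.

The bounds for $\Delta$ combine genus theory, as used in \cite{Edixhoven, Paulin}, with the size of the largest conjugate of $\alpha$, as used in \cite{Kuehne, BMZ, Paulin}.
The first and third terms of the minimum also need the recent results of \cite{OpenAI-Siegel, Kimura, OpenAI-QRH} on zeros of $L$-functions.
For the counting we adapt the method of Ruppert \cite{Ruppert} and Beukers and Smyth \cite{BS} for torsion points.
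Mart\'inez \cite{Martinez} carried that method to subvarieties of $\Gm^n$, using an induction of Amoroso and Viada \cite{AV}, and we follow his outline.
The automorphisms used in these works move singular moduli, so we construct others which fix them.

Section \ref{sec:Results} contains the statements, section \ref{sec:Prelim} the auxiliary results, and section \ref{sec:Proofs} the proofs of the upper bounds.
The matching examples are in section \ref{sec:Optimality}.

\section{Results} \label{sec:Results}

The cusp of $\mathbb{P}^1(\C)$ is not special, so we work in $\mathcal{G} = \Aff^1 \times \Gm^n$ over $\C$, with $n \ge 1$ and coordinates $X, Y_1, \dotsc, Y_n$.
A torsion coset is a translate $T = \lambda T_0$ of a subtorus $T_0 \subseteq \Gm^n$ by a torsion point $\lambda$.
Its order is the order of $\lambda$ in $\Gm^n/T_0$.
The special subvarieties of $\mathcal{G}$ are the sets $\Aff^1 \times T$ and $\{\alpha\} \times T$, where $T$ is a torsion coset and $\alpha$ is a singular modulus.
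Special points are special subvarieties of dimension zero.

Let $\delta_0, \dotsc, \delta_n$ be positive integers.
Let $V \subseteq \mathcal{G}$ be defined by polynomials of degree at most $\delta_0$ in $X$ and at most $\delta_i$ in $Y_i$.
Put
\[
r = n+1, \qquad C = 16r^4 3^r, \qquad \kappa_n = r!\, C^{r(r+1)}.
\]
In the first theorem the coefficients of the equations are arbitrary complex numbers.

\begin{theorem} \label{thm:count}
The set $V$ contains at most $\kappa_n \delta_0 \delta_1 \dotsm \delta_n$ maximal special subvarieties.
If $n=1$ and $V$ is a curve $F(X,Y)=0$ with no special component, then $V$ contains at most $62\delta_0\delta_1$ special points.
\end{theorem}

Now suppose that the equations have coefficients in a number field $K \subseteq \C$ of degree at most $d$.
For a nonzero polynomial $F = \sum_{i,\mathbf{j}} a_{i\mathbf{j}} X^i Y^{\mathbf{j}}$ over $K$, put $\|F\|_v = \max_{i,\mathbf{j}} |a_{i\mathbf{j}}|_v$ at the finite places and $\|F\|_v = \max_i \sum_{\mathbf{j}} |a_{i\mathbf{j}}|_v$ at the infinite places.
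Here $|\cdot|_v$ extends a standard absolute value of $\Q$.
Define
\[
\eta(F) = \sum_{v} \frac{[K_v:\Q_v]}{[K:\Q]} \log \|F\|_v .
\]
Taking the maximum at every place would give the usual height $h(F)$, so
\[
h(F) \le \eta(F) \le h(F) + \sum_{i=1}^n \log(\delta_i+1).
\]
Let $\eta$ be an upper bound for $\eta(F)$ as $F$ runs through the equations of $V$.
We write $\zeta_N = e^{2\pi i/N}$, and $\omega(m)$ for the number of distinct primes dividing $m$.

\begin{theorem} \label{thm:explicit}
Let $\{\alpha\} \times T$ be a maximal special subvariety of $V$, where $\alpha$ has discriminant $\Delta$ and $T$ has order $N$.
Let $t = [\Q(\alpha) \cap \Q(\zeta_N):\Q]$.
Then $t \le \min(2^{\omega(\Delta)}, 2^{\omega(N)})$ and
\begin{align}
\sqrt{|\Delta|} &\le 6300\, d t \delta_0 (\log|\Delta|)^2, \label{eq:degree} \\
\sqrt{|\Delta|} &< \tfrac{1}{3}\, d t \eta \qquad \textrm{if } \Delta \ne -3, \label{eq:mixed} \\
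|\Delta| &< 2500\, e^{3\eta/4}. \label{eq:height}
\end{align}
Moreover
\begin{equation} \label{eq:closed}
|\Delta| < b^{2+\frac{5}{\log\log b}} \qquad \textrm{and} \qquad N < a^{1+\frac{2}{\log\log a}},
\end{equation}
where
\[
b = \max\Bigl(8,\ d \min\bigl(\tfrac{1}{3}\eta,\ 10^8 \delta_0 \log^2(3d\delta_0)\bigr)\Bigr), \qquad a = \max(8,\ \kappa_n d \delta_1 \dotsm \delta_n).
\]
The bound for $N$ also holds for the maximal special subvarieties $\Aff^1 \times T$ of $V$.
\end{theorem}

For curves we have $t \le a^{o(1)}$, so \eqref{eq:mixed} alone saves a factor $a^{2-o(1)}$ over \eqref{eq:Paulin}.
For the order $N$ on a curve we do not improve on \cite{Paulin}, where the exponent is already optimal.

For real $d, \delta, \eta \ge 1$, let $D(d,\delta,\eta)$ be the largest $|\Delta|$ that can occur in Theorem \ref{thm:explicit} with $\delta_0 \le \delta$.
Here $n$ and $\delta_1, \dotsc, \delta_n$ are unrestricted.

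\begin{theorem} \label{thm:sharp}
Let $M = \min(d^2\delta^2,\ d^2\eta^2,\ e^{\eta/3})$.
As $M \to \infty$, we have
\[
\frac{M}{(\log M)^2} \ll D(d,\delta,\eta) \le M^{1+\frac{\log 4+o(1)}{\log\log M}},
\]
effectively and uniformly in $d$, $\delta$ and $\eta$.
The lower bound is attained by irreducible curves in $\Aff^1 \times \Gm$ of degree one in $Y$.
The constant $\log 4$ cannot be lowered, even for curves over $\Q$.
\end{theorem}

When only $\eta$ and $\delta_0$ vary, we can find the maximal order of $|\Delta|$ up to a constant.

\begin{theorem} \label{thm:order}
Fix $n$, $d$ and $\delta_1, \dotsc, \delta_n$.
In the situation of Theorem \ref{thm:explicit} we have, for $\eta \ge 16$,
\[
|\Delta| \ll \Bigl(\frac{\eta \log\log\eta}{\log\eta}\Bigr)^2 .
\]
The reverse inequality holds for a sequence of curves with $n=d=\delta_1=1$ and $\eta \to \infty$.
\end{theorem}

\begin{remark}
Two of our inputs, stated as (Z1) and (Z2) below, come from recent preprints.
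We use (Z1) for \eqref{eq:degree} and its consequences.
We use (Z2) only for Theorem \ref{thm:order} and for the upper bound of Theorem \ref{thm:sharp} in the case $M = e^{\eta/3}$.
Theorem \ref{thm:count}, the bounds \eqref{eq:mixed} and \eqref{eq:height}, the bound for $N$ and the lower bound for $D(d,\delta,\eta)$ use neither.

We do not find the best values of the constants $62$ and $\kappa_n$.
Also, Theorem \ref{thm:sharp} concerns the height $\eta$.
We do not claim optimality in terms of $h(F)$ when $\sum_{i \ge 1} \log(\delta_i+1)$ is not small compared with $h(F)$.
\end{remark}

\section{Preliminaries} \label{sec:Prelim}

Let $\alpha$ be a singular modulus of discriminant $\Delta$, and let $L = \Q(\sqrt{\Delta})$.
The following facts can be found in \cite[Proposition 3.11, Lemma 9.3, Theorem 11.1, Proposition 13.2]{Cox}.
The conjugates of $\alpha$ are the singular moduli of discriminant $\Delta$, and their number is the class number $\cl(\Delta)$.
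The extension $L(\alpha)/\Q$ is Galois, and $\Gal(L(\alpha)/L)$ is the class group.
Every automorphism of $L(\alpha)$ that is nontrivial on $L$ has order two and acts on the class group by inversion.
Thus the commutator subgroup of $\Gal(L(\alpha)/\Q)$ is the group of squares in the class group.
Its order $g(\Delta)$ is the degree of $\alpha$ over the maximal abelian extension $\Q^{\mathrm{ab}}$, and
\begin{equation} \label{eq:genus}
2^{\omega(\Delta)-2} \le \cl(\Delta)/g(\Delta) \le 2^{\omega(\Delta)}.
\end{equation}
Let $t = [\Q(\alpha) \cap \Q(\zeta_N):\Q]$.
The degree of $\alpha$ over $\Q(\zeta_N)$ is $\cl(\Delta)/t$, and it is at least $g(\Delta)$.
So $t \le 2^{\omega(\Delta)}$.
Conjugating $\alpha$ does not change $t$, and \cite[Proposition 3.2]{Paulin} gives $t \le 2^{\omega(N)}$.

By \cite[Lemma 1]{BMZ}, some conjugate $\alpha_0$ of $\alpha$ satisfies $|\alpha_0| \ge e^{\pi\sqrt{|\Delta|}} - 2079$.
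We use this for $|\Delta| \ge 8$, and the values $1728$ and $-3375$ for $\Delta = -4$ and $-7$, to get
\begin{equation} \label{eq:dominant}
\log(|\alpha_0|-1) > 3\sqrt{|\Delta|} \qquad (\Delta \ne -3).
\end{equation}
Bilu, Habegger and K\"uhne \cite[\S 4]{BHK} proved that the logarithmic Weil height of $\alpha$ satisfies
\begin{equation} \label{eq:BHK}
h(\alpha) \ge \tfrac{3}{\sqrt{5}} \log|\Delta| - 9.79 .
\end{equation}

Let $\chi$ be the quadratic character of $L$, of conductor $q$, and write $\Delta = -qf^2$.
The class number formula and \cite[Theorem 7.24]{Cox} give
\begin{equation} \label{eq:cnf}
\cl(\Delta) \ge \frac{\sqrt{|\Delta|}}{\pi} L(1,\chi) \prod_{p \mid f} \Bigl(1-\frac{\chi(p)}{p}\Bigr),
\end{equation}
with equality if $\Delta < -4$.
By \cite{Colmez, NT}, the stable Faltings height of an elliptic curve with invariant $\alpha$ is
\begin{equation} \label{eq:Faltings}
h_{\mathrm{Fal}} = \frac{1}{4}\log|\Delta| + \frac{1}{2}\frac{L'}{L}(1,\chi) - \frac{1}{2}\sum_{p \mid f} e_f(p)\log p + O(1),
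\end{equation}
where $0 \le e_f(p) \ll 1/p$.
By \cite[Proposition 2.1]{Silverman},
\begin{equation} \label{eq:Silverman}
|h(\alpha) - 12h_{\mathrm{Fal}}| \le 6\log(1+h(\alpha)) + O(1).
\end{equation}

The two results on zeros that we need are the following.
\begin{itemize}
\item[(Z1)] If $\chi$ is a primitive real character of conductor $q \ge 3$, then every real zero $\beta$ of $L(s,\chi)$ satisfies $(1-\beta)\log q \ge 5.811 \cdot 10^{-4}$.
This is Kimura's explicit version \cite[Theorem 1]{Kimura} of the theorem of \cite{OpenAI-Siegel}.
\item[(Z2)] No Dirichlet $L$-function has a zero with real part greater than $7/8$ \cite{OpenAI-QRH}.
\end{itemize}
Classical arguments of Hecke and Littlewood turn these into the next estimates.

\begin{proposition} \label{prop:analytic}
By \textup{(Z1)},
\begin{equation} \label{eq:class-explicit}
\cl(\Delta) \ge \frac{\sqrt{|\Delta|}}{6300(\log|\Delta|)^2}.
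\end{equation}
By \textup{(Z2)}, for $|\Delta| \ge 16$ we have, with effective constants,
\begin{equation} \label{eq:half-plane}
h(\alpha) = 3\log|\Delta| + O(\log\log|\Delta|), \qquad \cl(\Delta) \gg \frac{\sqrt{|\Delta|}}{\log\log|\Delta|}.
\end{equation}
\end{proposition}
\begin{proof}
For $q \ge 8$, apply the proposition in \cite[\S 3]{Kimura} with the parameters $c = 5.811 \cdot 10^{-4}$, $T = \log q$, $A = 10^6$ and $V = 10^4$.
It gives $L(1,\chi) \ge (1-\varepsilon)ce^{-P}/\log q$, where the quantities $\varepsilon$ and $P$ defined there are less than $0.01$.
So $L(1,\chi) \ge 1/(2000\log q)$, and this is also true for $q = 3, 4, 7$.
The product in \eqref{eq:cnf} is at least $1/(\omega(f)+1) \ge 1/\log|\Delta|$.
This proves \eqref{eq:class-explicit}.

By (Z2) and the explicit formula \cite[Ch.\ 19]{Davenport}, we have $\sum_{m \le y} \Lambda(m)\chi(m) \ll y^{7/8}\log^2(qy)$ for $y \ge 2$.
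Put $x = (\log|\Delta|)^{17}$.
Partial summation gives
\[
-\frac{L'}{L}(1,\chi) = \sum_{m \le x} \frac{\Lambda(m)\chi(m)}{m} + O(1) \ll \log x, \qquad
L(1,\chi) \asymp \prod_{p \le x}\Bigl(1-\frac{\chi(p)}{p}\Bigr)^{-1}.
\]
As $\sum_{p \mid f} (\log p)/p \ll \log\log|\Delta|$, the formula for $h(\alpha)$ follows from \eqref{eq:Faltings} and \eqref{eq:Silverman}.
As $\sum_{p \mid f,\, p > x} 1/p \ll 1$, we get from \eqref{eq:cnf} that $\cl(\Delta) \gg \sqrt{|\Delta|} \prod_{p \le x} (1+1/p)^{-1} \gg \sqrt{|\Delta|}/\log x$.
\end{proof}

The next lemma will remove the factor $t$ from our bounds.

\begin{lemma} \label{lemma:omega}
Let $m \ge 3$ be an integer and let $b \ge 8$.
If $\sqrt{m} \le 2^{\omega(m)} b$, then $m < b^{2+5/\log\log b}$.
\end{lemma}
\begin{proof}
Put $\ell = \log\log b$ and suppose that $m \ge b^{2+5/\ell}$.
The convex function $0.232\ell + \log(2+5/\ell)$ of $\ell > 0$ has its minimum $1.96\ldots$ at $\ell = 2.26\ldots$.
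Hence
\[
\log\log m \ge \ell + \log(2+5/\ell) > 1.92(1+2\ell/5).
\]
Robin \cite{Robin} proved that $\omega(m) \le 1.3841\log m/\log\log m$ for $m \ge 3$.
Therefore
\[
\log\frac{\sqrt{m}}{2^{\omega(m)}} \ge \frac{1}{2}\Bigl(1-\frac{1.92}{\log\log m}\Bigr)\log m > \frac{\ell}{2\ell+5}\log m \ge \log b,
\]
a contradiction.
\end{proof}

We turn to the tools for Theorem \ref{thm:count}.
The first provides automorphisms that move roots of unity and fix singular moduli.
We factor each root of unity, or torsion point, as $\lambda = \lambda_3\lambda'$, where the order of $\lambda_3$ is a power of $3$ and the order of $\lambda'$ is prime to $3$.

\begin{lemma} \label{lemma:Galois}
\begin{enumerate}
\item[(a)] For every $u \in 1+3\Z_3$ there is a $\gamma_u \in \Aut(\C)$ which fixes all singular moduli and sends each root of unity $\lambda$ to $\lambda_3^u\lambda'$.
\item[(b)] There are $\sigma_1, \sigma_2 \in \Aut(\C)$ which send each root of unity $\lambda$ to $\lambda_3(\lambda')^9$, such that every singular modulus is fixed by $\sigma_1$ or by $\sigma_2$.
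\end{enumerate}
\end{lemma}
\begin{proof}
Let $\iota$ be complex conjugation.

(a) Write $u = w^2$ with $w \in 1+3\Z_3$, and choose $\rho \in \Aut(\C)$ with $\rho(\lambda) = \lambda_3^w\lambda'$ for all $\lambda$.
The restriction of $\rho$ to $\Q^{\mathrm{ab}}$ lies in a pro-$3$ group, so $\rho$ is trivial on all quadratic fields.
Hence $\iota\rho\iota = \rho^{-1}$ on every field $L(\alpha)$, and $\gamma_u = \rho\iota\rho\iota$ works.

(b) Choose $\rho$ with $\rho(\lambda) = \lambda_3(\lambda')^3$ for all $\lambda$, and put $\sigma_1 = \rho^2$ and $\sigma_2 = (\iota\rho)^2$.
Given $\alpha$, one of $\rho$ and $\iota\rho$ is nontrivial on $L$, so its square is trivial on $L(\alpha)$.
\end{proof}

The torus $\Gm^n$ acts on $\mathcal{G}$ by translation, and $\Aut(\C)$ acts on the coordinates of points.
For a torsion point $\xi \in \Gm^n$ and an integer $k \ge 1$, define the finite morphism
\[
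\psi_{\xi,k} \colon \mathcal{G} \to \mathcal{G}, \qquad (x,y) \mapsto (x, \xi y^k).
\]
The following lemma is well known for subvarieties of tori.

\begin{lemma} \label{lemma:stable}
Let $W \subseteq \mathcal{G}$ be an irreducible closed subvariety, defined over a number field and containing a special point.
If $\psi_{\xi,k}(W) = \sigma(W)$ for some $k \ge 2$ and $\sigma \in \Aut(\C)$, then $W$ is special.
\end{lemma}
\begin{proof}
Since $\sigma\psi_{\xi,k} = \psi_{\sigma(\xi),k}\sigma$, induction gives $\sigma^l(W) = \psi_{\xi_l,k^l}(W)$ with torsion points $\xi_l$.
Choose $l \ge 1$ with $\sigma^l(W) = W$, and put $q = k^l$.
After translating $W$ by a $(q-1)$-th root of $\xi_l$, we may assume that $\psi_{1,q}(W) = W$.

The $\mathbf{j} \in \Z^n$ for which $Y^{\mathbf{j}}$ is constant on $W$ form a saturated subgroup $\Gamma$.
These constants are equal to their $q$-th powers.
So setting each $Y^{\mathbf{j}}$, $\mathbf{j} \in \Gamma$, equal to its constant value defines a torsion coset $T$.
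We have $W \subseteq B \times T$, where the closure $B$ of the first projection of $W$ is $\Aff^1$ or a single singular modulus.

Suppose that a nonzero regular function on $B \times T$ vanishes on $W$.
Write it as $\sum p_{\mathbf{j}}(X)Y^{\mathbf{j}}$, where the $\mathbf{j}$ are distinct modulo $\Gamma$ and no $p_{\mathbf{j}}$ is zero on $B$.
By the open mapping theorem, a nonconstant regular function on $W$ has absolute value $1$ only on a nowhere dense set.
So there is a point $(x,y) \in W$ at which the $p_{\mathbf{j}}(x)$ are nonzero and the $|y^{\mathbf{j}}|$ are distinct.
Then $\sum p_{\mathbf{j}}(x)(y^{\mathbf{j}})^{q^i} = 0$ for all $i \ge 0$.
This is impossible, because one term dominates for large $i$.
Hence $W = B \times T$.
\end{proof}

The next proposition is our substitute for the basic step of \cite{BS} and \cite{Martinez}.

\begin{proposition} \label{prop:pairs}
Let $W \subseteq \mathcal{G}$ be an irreducible closed subvariety which is not special, and let $S \subseteq \Gm^n$ be its stabilizer.
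After replacing $W$ by a torsion translate, there is a finite list of pairs $(\sigma, \psi_{\xi,k})$, with $\sigma \in \Aut(\C)$, such that:
\begin{enumerate}
\item[(a)] the sum of $1+k$ over the list is at most $7 \cdot 3^r - 1$;
\item[(b)] $\psi(W) \ne \sigma(W)$ for every pair $(\sigma,\psi)$ in the list;
\item[(c)] for every special point $P \in W$ there are a pair $(\sigma,\psi)$ in the list and a $\tau \in \Aut(\C)$ such that $\tau(W) = \sigma(W)$ and $\psi(P) \in S \cdot \tau(P)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $W$ contains a special point.
Let $E$ be the field generated by all singular moduli and all roots of unity.
If $\sigma(W) \ne W$ for some $\sigma \in \Aut(\C/E)$, then the single pair $(\sigma, \mathrm{id})$ works.
So assume that $W$ is defined over a number field contained in $E$.
Then the $u \in 1+3\Z_3$ with $\gamma_u(W) = W$ form an open subgroup, which is $1+3^m\Z_3$ for some $m \ge 1$.
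Replace $W$ by a torsion translate for which $m$ is minimal.

Let $R$ be a set of representatives modulo $S$ for the points $\xi$ of $3$-power order with $\xi^3 \in S$.
Since $\Gm^n/S$ is a torus of dimension at most $n$, we have $|R| \le 3^n$.
For a special point $P = (\alpha,\lambda) \in W$, let $3^e$ be the order of $\lambda_3$ modulo $S$.

First consider the points with $e > m$.
The automorphisms $\tau = \gamma_{1 \pm 3^{e-1}}$ preserve $W$.
They translate $P$ by $\lambda_3^{\pm 3^{e-1}}$, which has order $3$ modulo $S$.
We list the pairs $(\mathrm{id}, \psi_{\xi,1})$ with $\xi \in R \setminus S$, keeping only one from each two mutually inverse classes.
They satisfy (b), they give (c) for these points, and they contribute at most $3^n-1$ to the sum in (a).

Now consider the points with $e \le m$.
If $m \ge 2$, put $\sigma = \gamma_{1+3^{m-1}}$ and list the pairs $(\sigma, \psi_{\xi,1})$ with $\xi \in R$.
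Since $\sigma$ translates $P$ by $\lambda_3^{3^{m-1}}$, we get (c) with $\tau = \sigma$.
Suppose that $\xi W = \sigma(W)$, and choose $\theta$ of $3$-power order with $\theta^{3^{m-1}} = \xi^{-1}$.
Then $\sigma(\theta W) = \theta\xi^{-1}\xi W = \theta W$, contrary to the minimality of $m$.
So (b) holds.

If $m = 1$, list instead the pairs $(\sigma_i, \psi_{\xi,9})$ with $i = 1, 2$ and $\xi \in R$.
For one of the values of $i$ we have $\sigma_i(P) = (\alpha, \lambda_3^{-8}\lambda^9)$.
As $\lambda_3^3 \in S$, this gives (c) with $\tau = \sigma_i$.
Lemma \ref{lemma:stable} gives (b).

In both cases the sum in (a) is at most $3^n - 1 + 20 \cdot 3^n = 7 \cdot 3^r - 1$.
\end{proof}

Note that $S$ is defined by equations $Y^{\mathbf{j}} = 1$, so it is preserved by $\Aut(\C)$.
Thus $S \cdot \tau(P) = \tau(S \cdot P)$, and (c) implies $\psi(P) \in \sigma(W)$.

For a positive integer $D$, let $\Pol_D$ be the space of complex polynomials of degree at most $D\delta_0$ in $X$ and at most $D\delta_i$ in $Y_i$.
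We need an interpolation lemma in the spirit of Chardin and Philippon \cite{CP}.
Its proof uses the following theorem of Chardin \cite{Chardin}.
If $A \subseteq \C^r$ is an algebraic set of pure dimension $k$, then the restrictions to $A$ of the polynomials of total degree at most $\nu$ form a space of dimension at most $\binom{\nu+k}{k}\deg A$.

\begin{lemma} \label{lemma:reduced}
Let $W$ be an irreducible component, of codimension $c \ge 1$, of the zero set in $\mathcal{G}$ of a subset of $\Pol_D$.
Then there are $c$ polynomials in $\Pol_{2r^4D}$ which vanish on $W$ and have linearly independent differentials at some point of $W$.
\end{lemma}
\begin{proof}
We first prove a statement about total degrees.
Let $Z \subseteq \C^r$ be defined by polynomials of degree at most $D'$.
Let $A$ be a nonempty union of components of $Z$ of dimension $k = r-c$.
Put $e = \deg A$, $m = 2rD'$ and $\nu = r^2m$.
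Let $I$ be the space of polynomials of degree at most $\nu$ that vanish on $A$.
We claim that the differentials of the elements of $I$ have rank $c$ at some point of $A$.

Choose affine coordinates $(\mathbf{t},z) \in \C^k \times \C^c$ such that the slice $\mathbf{t} = 0$ meets $A$ transversally in $e$ points, none of which lies on another component of $Z$.
Let $P$ be one of them.
It is an isolated zero of $c$ general linear combinations $g_1(z), \dotsc, g_c(z)$ of the equations of $Z$ restricted to the slice.
Write
\[
g_i(w) - g_i(z) = \sum_j b_{ij}(z,w)(w_j - z_j)
\]
with $\deg b_{ij} \le D'-1$, and consider the Grothendieck residue
\[
q_P(z) = \operatorname{Res}_{w=P} \frac{\det(b_{ij}(z,w))\, dw_1 \wedge \dotsb \wedge dw_c}{g_1(w) \dotsm g_c(w)}.
\]
This is a polynomial of degree at most $c(D'-1)$.
The transformation law for residues \cite[Ch.\ 5, \S 1]{GH} gives $q_P(P) = 1$.
If $z \ne P$ is another common zero of the $g_i$, then by Cramer's rule the determinant lies in the ideal generated by the $g_i(w)$ in the local ring at $P$.
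So $q_P(z) = 0$.

Let $p_1(z), \dotsc, p_{(c+1)e}(z)$ be the polynomials $q_P^2$ and $(z_j - P_j)q_P^2$, for all $P$ and $j$.
They have degree at most $m$.
The vectors formed by their values and first $z$-derivatives at the $e$ points are linearly independent.
By continuity the same is true on all nearby slices.
So if $\sum_l a_l(\mathbf{t})p_l(z)$ vanishes on $A$ together with its gradient, then all the polynomials $a_l$ are zero.
Let $I' \subseteq I$ be the subspace of polynomials whose gradient vanishes on $A$.
We have shown that the codimension of $I'$ among the polynomials of degree at most $\nu$ is at least $(c+1)e\binom{\nu-m+k}{k}$.

Suppose that the claim is false.
Then over the function field of each component of $A$, the gradients of the elements of $I$ span a space of dimension at most $c-1$.
So for general constant vector fields $\partial_1, \dotsc, \partial_{c-1}$, a polynomial $p$ lies in $I'$ as soon as $p, \partial_1p, \dotsc, \partial_{c-1}p$ lie in $I$.
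By Chardin's theorem the codimension of $I'$ is at most $ce\binom{\nu+k}{k}$.
But
\[
\binom{\nu-m+k}{k} \Big/ \binom{\nu+k}{k} \ge 1 - \frac{km}{\nu} = 1 - \frac{k}{r^2} > \frac{c}{c+1}.
\]
This contradiction proves the claim.

Now put $\Pi = \delta_0 \dotsm \delta_n$ and $m_i = \Pi/\delta_i$.
Define $\pi \colon \C^r \to \C^r$ by $\pi(u)_i = a_i + u_i^{m_i}$ for $0 \le i \le n$, where the constant $a_i$ is chosen so that the $i$-th coordinate is not identically $a_i$ on $W$.
The map $\pi$ is finite and flat, so the claim applies to $A = \pi^{-1}(\overline{W})$ with $D' = rD\Pi$ and $\nu = 2r^4D\Pi$.
The space $I$ is stable under multiplying each $u_i$ by $m_i$-th roots of unity.
So it is spanned by polynomials of the form $u^{\mathbf{b}} \cdot (f \circ \pi)$.
The monomial $u^{\mathbf{b}}$ does not vanish identically on any component of $A$, so $f$ vanishes on $W$.
The degree of $f$ in the $i$-th variable is at most $\nu/m_i = 2r^4D\delta_i$.
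Along $A$, the differential of $u^{\mathbf{b}} \cdot (f \circ \pi)$ is $u^{\mathbf{b}}\pi^*df$.
So the differentials $df$ have rank at least $c$ at a point of $\overline{W}$, and hence at a point of $W$.
\end{proof}

\begin{proposition} \label{prop:cut}
Let $W$ be an irreducible component of the zero set in $\mathcal{G}$ of a subset of $\Pol_D$.
If $W$ is not special, then some polynomial in $\Pol_{CD}$ vanishes at all special points of $W$, but not on all of $W$.
\end{proposition}
\begin{proof}
The statement is invariant under torsion translations, so we may use the list of Proposition \ref{prop:pairs}.
Put $D_1 = 2r^4D$.
Let $Z \subseteq \mathcal{G}$ be the common zero set of all polynomials in $\Pol_{D_1}$ that vanish on $W$.
Then $W$ is a component of $Z$.
Let $W^\circ$ be the set of points of $W$ lying on no other component.
Lemma \ref{lemma:reduced} provides a Jacobian minor $J \in \Pol_{rD_1}$ which is not identically zero on $W$.
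By the implicit function theorem, $J$ vanishes on $W \setminus W^\circ$.

The construction of $W^\circ$ from $W$ commutes with translations and with $\Aut(\C)$.
So $S \cdot W^\circ = W^\circ$, and $\tau(W) = \sigma(W)$ implies $\tau(W^\circ) = \sigma(W^\circ)$.
By (c), every special point of $W^\circ$ therefore lies in one of the sets
\[
W_{\sigma,\psi} = \{P \in W : \psi(P) \in \sigma(W^\circ)\}.
\]

Consider a pair $(\sigma,\psi)$, with $\psi = \psi_{\xi,k}$, for which this set is nonempty.
If the irreducible set $\psi(W)$ were contained in $\sigma(Z)$, it would be contained in $\sigma(W)$, because it meets $\sigma(W^\circ)$.
As $\psi$ is finite, we would get $\psi(W) = \sigma(W)$, contrary to (b).
So some equation $f \in \Pol_{D_1}$ of $\sigma(Z)$ does not vanish on $\psi(W)$.
Then $f \circ \psi \in \Pol_{kD_1}$ vanishes on $W_{\sigma,\psi}$, but not on $W$.

The product of $J$ and these polynomials $f \circ \psi$ vanishes at all special points of $W$, but not on $W$.
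It lies in $\Pol_{CD}$ by (a), since $(r + 7 \cdot 3^r)D_1 \le CD$.
\end{proof}

\section{Proof of the results} \label{sec:Proofs}

\begin{proof}[Proof of Theorem \ref{thm:count}]
We begin with curves.
Degrees add over the components, so we may assume that $F$ is irreducible, with zero set $W$.
Apply Proposition \ref{prop:pairs}.
Each special point of $W$ lies on one of the curves $F^\sigma(X, \xi Y^k) = 0$, and by (b) none of these contains $W$.
By B\'ezout's theorem on $\mathbb{P}^1 \times \mathbb{P}^1$, each of them meets $W$ in at most $(1+k)\delta_0\delta_1$ points.
By (a) with $r = 2$, the total is at most $62\delta_0\delta_1$.

In the general case put $\Theta = C^{r+1}$.
Let $U \subseteq V$ be irreducible and closed, and suppose that $U$ lies in no special subvariety of $V$.
We claim that some polynomial in $\Pol_\Theta$ vanishes at all special points of $U$, but not on $U$.

For $0 \le i \le r+1$, let $Z_i$ be the common zero set of the polynomials in $\Pol_{C^i}$ that vanish on $U$.
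Then $V \supseteq Z_0 \supseteq \dotsb \supseteq Z_{r+1} \supseteq U$.
The largest dimension of a component of $Z_i$ containing $U$ is nonincreasing in $i$ and lies between $0$ and $r$.
So for some $i \le r$ there is a common component $W$ of $Z_i$ and $Z_{i+1}$ which contains $U$.
It is not special.
Proposition \ref{prop:cut} gives a polynomial in $\Pol_{C^{i+1}}$ which vanishes at the special points of $W$, but not on $W$.
This polynomial cannot vanish on $U$, since it would then vanish on $Z_{i+1}$.
This proves the claim.

Embed $\mathcal{G} \subseteq (\mathbb{P}^1)^r$ in projective space by the monomials in $\Pol_\Theta$.
The closure of the image has degree $r!\,\Theta^r\delta_0 \dotsm \delta_n = \kappa_n\delta_0 \dotsm \delta_n$.
Start with the collection $\{\mathcal{G}\}$.
As long as it has a member $U$ lying in no special subvariety of $V$, replace $U$ by the components in $\mathcal{G}$ of a proper hyperplane section.
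If $U \not\subseteq V$, cut with an equation of $V$.
If $U \subseteq V$, cut with the polynomial of the claim.
The collection always covers the special points of $V$, and by B\'ezout's theorem the sum of the degrees of its members never increases.
The process stops, because dimensions drop.

So the special points of $V$ are covered by at most $\kappa_n\delta_0 \dotsm \delta_n$ special subvarieties of $V$.
A special subvariety is irreducible and its special points are dense in it.
Hence every maximal special subvariety of $V$ is one of these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
The bounds for $t$ were noted in section \ref{sec:Prelim}.
Write $T = \lambda T_0$.
The subtorus $T_0$ is a direct factor of $\Gm^n$, so we can choose $\lambda$ of order $N$.
By maximality, some equation $F$ of $V$ does not vanish identically on $\Aff^1 \times T$.
Group its monomials according to the characters of $T_0$ which they induce, to get
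\[
F(X, \lambda y) = \sum_{\mu} f_\mu(X)\mu(y) \qquad (y \in T_0).
\]
Distinct characters are linearly independent, so all $f_\mu$ vanish at $\alpha$.
Let $f$ be one of them which is nonzero.
Its coefficients lie in $K(\zeta_N)$, and at every place $v$ they have absolute value at most $\|F\|_v$.
Let $\alpha_1, \dotsc, \alpha_s$ be the conjugates of $\alpha$ over $K(\zeta_N)$.
They are roots of $f$, so
\begin{equation} \label{eq:s}
\frac{\cl(\Delta)}{dt} = \frac{[\Q(\alpha,\zeta_N):\Q(\zeta_N)]}{d} \le s \le \delta_0.
\end{equation}
With \eqref{eq:class-explicit} this gives \eqref{eq:degree}.

Let $\ell$ be the leading coefficient of $f$, and let $K'$ be a number field containing $K$, $\zeta_N$ and the $\alpha_i$.
By the product formula, $\eta(F)$ is unchanged if $\|F\|_v$ is replaced in its definition by $B_v = \|F\|_v/|\ell|_v \ge 1$.
Dropping the finite places, we get
\begin{equation} \label{eq:average}
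\eta \ge \frac{1}{[K':\Q]} \sum_{\rho \colon K' \to \C} \log B_\rho .
\end{equation}
Cauchy's bound for the roots of a polynomial gives
\begin{equation} \label{eq:Cauchy}
B_\rho \ge \max(1, |\rho(\alpha_i)|-1) \ge \tfrac{1}{2}\max(1, |\rho(\alpha_i)|) \qquad (1 \le i \le s).
\end{equation}
For each $i$, the embeddings with $\rho(\alpha_i) = \alpha_0$ form a proportion $1/\cl(\Delta)$ of all embeddings, and these $s$ sets are disjoint.
So for $\Delta \ne -3$ we obtain from \eqref{eq:dominant} and \eqref{eq:s} that
\[
\eta \ge \frac{s}{\cl(\Delta)}\log(|\alpha_0|-1) > \frac{3\sqrt{|\Delta|}}{dt}.
\]
This is \eqref{eq:mixed}.
Since $\alpha$ is an algebraic integer, \eqref{eq:average} and \eqref{eq:Cauchy} also give
\begin{equation} \label{eq:h-alpha}
h(\alpha) \le \eta + \log 2.
\end{equation}
With \eqref{eq:BHK} this proves \eqref{eq:height}.

We have $2^{\omega(m)} \le 5m^{1/4}$ and $(\log m)^2 \le 35m^{1/8}$ for all integers $m \ge 1$.
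So \eqref{eq:degree} gives $|\Delta|^{1/8} \le e^{14}d\delta_0$, and hence $\log|\Delta| \le 112\log(3d\delta_0)$.
Inserting this in \eqref{eq:degree} and using \eqref{eq:mixed}, we find $\sqrt{|\Delta|} \le 2^{\omega(\Delta)}b$.
Lemma \ref{lemma:omega} now gives the first inequality in \eqref{eq:closed}.

To bound $N$, apply Theorem \ref{thm:count} with $\delta_0 = 1$ to $V' = \{0\} \times \{y : (\alpha,y) \in V\}$.
Recall that $0$ is a singular modulus.
For each $\sigma \in \Aut(\C/K(\alpha))$, the set $\{0\} \times \sigma(T)$ is a maximal special subvariety of $V'$.
Moreover $\sigma(T) = T$ if and only if $\sigma$ fixes $\zeta_N$.
Writing $\varphi$ for Euler's function, we get
\[
\frac{\varphi(N)}{dt} \le [K(\alpha,\zeta_N):K(\alpha)] \le \kappa_n\delta_1 \dotsm \delta_n .
\]
So $\varphi(N)/2^{\omega(N)} \le a$.
By \cite[Proposition 3.3]{Paulin}, this inequality and $a \ge 8$ imply $N < a^{1+2/\log\log a}$.
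For a maximal special subvariety $\Aff^1 \times T$ the argument is the same, with $V' = \{0\} \times \{y : \Aff^1 \times \{y\} \subseteq V\}$, with $K$ in place of $K(\alpha)$, and with $t = 1$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:sharp} and \ref{thm:order}]
For Theorem \ref{thm:sharp} we may assume that $|\Delta| \ge M$.
If $M$ is $d^2\delta^2$ or $d^2\eta^2$, then \eqref{eq:degree} or \eqref{eq:mixed} gives $|\Delta| \ll 4^{\omega(\Delta)}M(\log|\Delta|)^4$.
Since $\omega(m) \le (1+o(1))\log m/\log\log m$, we get
\[
\Bigl(1 - \frac{\log 4+o(1)}{\log\log M}\Bigr)\log|\Delta| \le \log M,
\]
as required.
If $M = e^{\eta/3}$, then \eqref{eq:h-alpha} and \eqref{eq:half-plane} give the stronger bound $|\Delta| \le M(\log M)^{O(1)}$.

For Theorem \ref{thm:order} we return to the polynomial $f$.
On the circle $|X| = 2$, the monic polynomial $\rho(f/\ell)$ has absolute value at most $2^{1+\deg f}B_\rho$.
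So Jensen's formula gives $\prod_{i=1}^s \max(1, |\rho(\alpha_i)|/2) \le 2B_\rho$.
By \eqref{eq:average},
\[
s(h(\alpha) - \log 2) \le \eta + \log 2.
\]
Here $N$ is bounded by \eqref{eq:closed}, so $t$ is bounded, and $s \gg \cl(\Delta)$ by \eqref{eq:s}.
For large $|\Delta|$ we deduce from \eqref{eq:half-plane} that $\sqrt{|\Delta|}\log|\Delta|/\log\log|\Delta| \ll \eta$.
This implies the stated bound.
\end{proof}

\section{Optimality of the bounds} \label{sec:Optimality}

We first prove the lower bound in Theorem \ref{thm:sharp}.
For $k \ge 1$ let $\beta_k = j(2^k\sqrt{-1})$.
This singular modulus has discriminant $\Delta = -4^{k+1}$ and degree $2^{k-1}$.
The fields $\Q(\beta_k)$ are the maximal real subfields of an increasing chain of ring class fields, so they increase with $k$.
As $\chi$ is fixed, \eqref{eq:Faltings} and \eqref{eq:Silverman} give $h(\beta_k) \le 3\log|\Delta| + 6\log\log|\Delta| + O(1)$.

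For $1 \le l \le k$, let $f$ be the monic minimal polynomial of $\beta_k$ over $K = \Q(\beta_l)$.
Its degree is $s = 2^{k-l}$.
The curve defined by
\[
F = f(X) + Y - 1
\]
is irreducible and not special, and it contains $(\beta_k, 1)$.
Expressing the coefficients of $f$ by its roots, we get
\begin{equation} \label{eq:example}
\eta(F) \le s(h(\beta_k) + \log 2) + \log 3 .
\end{equation}
Let $\varepsilon > 0$ be a small absolute constant.
For large $M$, take the largest $k$ with $|\Delta| \le \varepsilon M/(\log M)^2$.
If $2^{k-1} \le d$, take $l = k$.
Then $s = 1$ and
\[
\eta(F) \le 3\log M + 3\log\varepsilon + O(1) \le \eta .
\]
Otherwise take the largest $l$ with $2^{l-1} \le d$.
Then
\[
s < \frac{2^k}{d} \le \frac{\sqrt{\varepsilon}\,\min(\delta,\eta)}{\log M}, \qquad \eta(F) \ll s\log M \le \sqrt{\varepsilon}\,\eta .
\]
In both cases $[K:\Q] \le d$, $\deg_X F \le \delta$ and $\eta(F) \le \eta$, if $\varepsilon$ is small enough.
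So $D(d,\delta,\eta) \ge \varepsilon M/(4(\log M)^2)$.

Next we show that every discriminant $\Delta$ occurs on a curve over $\Q$ with $\delta_0 = g(\Delta)$.
Choose $N$ so that the monic minimal polynomial of $\alpha$ over $\Q^{\mathrm{ab}}$ has coefficients in $\Q(\zeta_N)$.
Write it as $G(X,\zeta_N)$, with $G \in \Q[X,Y]$ and $\deg_Y G < \varphi(N)$.
Let $F = G(X,Y) + \Phi_N(Y)$, where $\Phi_N$ is the cyclotomic polynomial.
Then $F(\alpha,\zeta_N) = 0$ and $\deg_X F = g(\Delta)$.
Since $F$ is monic in each variable, the curve contains no horizontal or vertical line.
In particular, any bound for $|\Delta|$ independent of the height implies a lower bound for the number of classes per genus.
This explains the role of (Z1).

Now let $-\Delta/4$ run through the products of the first primes.
Then $\omega(\Delta) \sim \log|\Delta|/\log\log|\Delta|$.
Take $d = 1$, $\delta = g(\Delta)$, and $\eta \ge \eta(F)$ so large that $M = g(\Delta)^2$.
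By \eqref{eq:genus} and the classical bound $\cl(\Delta) \ll \sqrt{|\Delta|}\log|\Delta|$,
\[
\log M \le \Bigl(1 - \frac{\log 4+o(1)}{\log\log|\Delta|}\Bigr)\log|\Delta|.
\]
By \eqref{eq:genus} and \eqref{eq:class-explicit} we also have $\log M \sim \log|\Delta|$.
So the constant $\log 4$ cannot be lowered, and Theorem \ref{thm:sharp} is proved.

To finish Theorem \ref{thm:order} we use Chowla's theorem \cite{Chowla} that $\cl(\Delta) \ll \sqrt{|\Delta|}/\log\log|\Delta|$ for infinitely many negative discriminants.
For these take $F = f(X) + Y - 1$, where $f$ is the minimal polynomial of $\alpha$ over $\Q$.
Arguing as for \eqref{eq:example} and using \eqref{eq:half-plane}, we see that we may take for $\eta$ a constant multiple of $\sqrt{|\Delta|}\log|\Delta|/\log\log|\Delta|$.
Then $|\Delta| \gg (\eta\log\log\eta/\log\eta)^2$.

The exponent $1$ in the bound for $N$ is also optimal.
For an integer $d \ge 1$, the equations
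\[
X = 0, \qquad Y_1^{\delta_1} = \zeta_d, \qquad Y_i^{\delta_i} = Y_{i-1} \quad (2 \le i \le n)
\]
are defined over a field of degree at most $d$, and they have an isolated special solution of order $d\delta_1 \dotsm \delta_n$.

Finally, Theorem \ref{thm:count} is optimal up to the constants, for all values of the degrees.
Let $A(X)$ and $B(X)$ be polynomials of degree $\delta_0$ whose roots are $2\delta_0$ distinct singular moduli.
The equations $A(X) = 0$ and $Y_i^{\delta_i} = 1$ $(1 \le i \le n)$ define $\delta_0 \dotsm \delta_n$ isolated special points.
The curve
\[
A(X)(Y^{\delta_1}-1) + B(X)(Y^{\delta_1}+1) = 0
\]
contains no horizontal or vertical line, and it has at least $2\delta_0\delta_1$ special points.

\end{document}
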